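\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimal Deterministic Broadcast in Directed Radio Networks\\ with Collision Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case time of deterministic broadcast of one packet in directed ad hoc radio networks with collision detection. For $n$ nodes with identifiers in $\{1,\ldots,N\}$ it is $\Theta(n\log N)$ rounds. For $N=n^{O(1)}$, the best published upper bound has been $O(n\log n\log\log n)$ since 2010, with or without collision detection, against a lower bound of $\Omega(n\log n)$.

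Our algorithm uses no spontaneous transmissions, and nodes know only $N$ and their own identifiers. While a node waits for the packet, it uses the noise on the channel to compute a lower bound on the number of its active in-neighbors. These estimates travel downstream, again as noise, and determine how later nodes transmit. The analysis shows that each node of the network has to pay for only $O(\log N)$ rounds. It rests on a new combinatorial structure, the \emph{dyadic selector}, which handles transmission attempts of all durations in one schedule.
\end{abstract}

\section{Introduction}

We study how fast a packet can be spread, without randomization, through a wireless network whose nodes know nothing about its topology. Jurdzi\'nski, Kowalski, R\'o\.za\'nski and Stachowiak \cite{JKRS} examined this problem for geometric networks in the SINR model, and asked what carrier sensing contributes to deterministic global broadcast. We consider carrier sensing in the classical radio network model, where it is called collision detection. Links in this model are arbitrary and may be one-way, so a sender may never learn anything about its receivers.

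The worst-case time of deterministic broadcast in directed radio networks is one of the oldest open problems of the area. Czumaj and Davies \cite{CD18} came within a $\log\log$ factor of the lower bound. They listed both the remaining gap and the power of collision detection as open problems. We close the gap for networks with collision detection.

\subsection{The Network Model}

A network is a directed graph on $n$ nodes, all reachable from a distinguished \emph{source}. Time is divided into synchronous rounds, in each of which a node transmits or listens. A listening node hears silence if none of its in-neighbors transmits, receives the packet if exactly one does, and hears noise otherwise. In the last two cases the round is \emph{audible} at the node.

\smallskip\noindent\textbf{Knowledge of nodes}
Nodes have distinct identifiers in $[N]=\{1,\ldots,N\}$, and we identify a node with its identifier. Each node knows $N$ and its identifier. It does not know $n$, its neighbors, the eccentricity $D$ of the source, or the maximum in-degree $\Delta$.

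\smallskip\noindent\textbf{Communication problem}
In \emph{global broadcast}, the source holds an indivisible message. A node becomes \emph{informed} when it receives a packet from an informed node. The running time is the number of rounds until all nodes are informed.

\smallskip\noindent\textbf{Synchronization and content of packets}
In our algorithm only informed nodes transmit, and a packet consists of the source message and the round number. An uninformed node records which rounds were audible, and interprets this record once a packet tells it the round number. We may therefore assume a global clock.

\subsection{Related Work}

Broadcast in radio networks of unknown topology was introduced by Bar-Yehuda, Goldreich and Itai \cite{BGI}. Table~\ref{tab} lists deterministic bounds for directed networks. The earlier upper bounds in the table do not use collision detection, and we know of no better published bound that does. Recent work on gossiping \cite{Gas} still quotes $O(n\log n\log\log n)$ for broadcast. In undirected networks, $O(n\log n)$ rounds suffice \cite{KP05}, by a token traversal that needs replies along every link it uses.

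\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Paper & Extra feature & Identifiers & Time\\
\hline
\multicolumn{4}{|c|}{Lower bounds}\\
\hline
\cite{BD,CGGPR} & & $N=O(n)$ & $\Omega(D\log n)$\\
\cite{CMS} & & $N=O(n)$ & $\Omega(n\log D)$\\
\hline
\multicolumn{4}{|c|}{Upper bounds}\\
\hline
\cite{CGGPR} & & $N=O(n)$ & $O(n^{11/6})$\\
\cite{CGR} & & $N=O(n)$ & $O(n\log^2 n)$\\
\cite{KP04} & & $N=O(n)$ & $O(n\log n\log D)$\\
\cite{CR} & & $N=O(n)$ & $O(n\log^2 D)$\\
\cite{DM} & & $N=O(n)$ & $O(n\log n\log\log n)$\\
\cite{CD18} & & $N=O(n)$ & $O(n\log D\log\log(D\Delta/n))$\\
\cite{CDblind} & & any $N$ & $O(n\log N\log\log n)$\\
This work & collision detection & any $N$ & $\Theta(n\log N)$\\
\hline
\end{tabular}
\caption{Deterministic global broadcast in directed radio networks.}
\label{tab}
\end{table}

Collision detection speeds up randomized broadcast in undirected networks \cite{GHK}. It also allows a short message to be spelled out in noise and silence \cite{CGGPR}. In directed networks this takes $O(D\beta/\log D)$ rounds for $\beta\ge\log D$ bits \cite{CDbeep}, so the cost grows with the length of the message. We use noise only for $O(\log N)$ control bits per node, and our bound does not depend on the length of the message.

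\subsection{Our Contribution}

\begin{theorem}\label{t:main}
There is a deterministic algorithm that completes global broadcast in $O(n\log N)$ rounds in every directed radio network with collision detection.
\end{theorem}

The standard argument for the lower bound gives $\Omega(n\log N)$ in this model for all $4\le n\le N$ (Theorem~\ref{t:lower}). Hence the algorithm is optimal in terms of $n$ and $N$. To our knowledge, it is the first deterministic algorithm for general directed networks that meets the lower bound. Like the earlier near-linear algorithms, it uses a schedule obtained by the probabilistic method. We make no attempt to optimize constants.

Theorem~\ref{t:main} does not settle the model without collision detection, the dependence on $D$ when $D=n^{o(1)}$, or the SINR question of \cite{JKRS}.

\subsection{High Level Description of Our Technique}

We measure time in \emph{blocks} of $\Theta(\log N)$ rounds, and aim to charge $O(1)$ blocks to each node. If $k$ in-neighbors of a node $u$ start transmitting together, selective families inform $u$ in $O(k)$ blocks. If their starts are staggered, they use different transmission rates, and the total load at $u$ is unknown. Guessing this load costs the $\log\log$ factor in \cite{DM,CD18}.

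We do not bound the whole wait of $u$. The starts of its in-neighbors cut the wait into \emph{quiet periods}, and we show that each quiet period lasts $O(k)$ blocks. Every quiet period but the last ends with the start of another node, so the broadcast was advancing elsewhere in the meantime. We account for such a period recursively, using the history of the node that ends it. The danger is that the same nodes are charged at many levels of this recursion.

To prevent this, each node $u$ computes an \emph{estimate} $p(u)=O(k)$ and passes it downstream as a set of \emph{flags} that expire over time. A node holding flags makes extra transmissions in \emph{express lanes}, which have little traffic. Suppose that the waits of other nodes end inside the quiet periods of $u$. Then the in-neighbors that end those periods hold flags. Since $u$ received nothing in spite of their extra transmissions, it has many in-neighbors, and it can tell this from the noise. As a result, $p(u)$ pays for the waits that stick out of the quiet periods, and the recursion charges only nodes that start strictly inside a period.

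To keep traffic in the express lanes low, a node acts only on flags of total weight at most $1$. The time during which more flags are alive is paid for by the nodes that raised them.

Several ingredients come from earlier work. Blocks and rates that decay after a node starts are used in \cite{DM,CD18}. Trying geometrically spaced rates goes back to \cite{BGI}, and codes with one transmission per segment to \cite{KS}. The assignment of flags to lanes resembles conflict-free coloring of intervals \cite{ELRS}.

\subsection{Organization of the paper}

Section~\ref{s:prelim} fixes notation. Section~\ref{s:tools} constructs dyadic selectors and uses them to bound quiet periods. Section~\ref{s:flags} defines flags, estimates and the algorithm. Section~\ref{s:broadcast} proves Theorem~\ref{t:main}, and Section~\ref{s:lower} gives the matching lower bound. One union bound is deferred to the Appendix.

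\section{Preliminaries}\label{s:prelim}

Logarithms are binary, and intervals are sets of consecutive integers. We assume that $N$ exceeds a sufficiently large absolute constant, increasing $N$ if necessary. Let $L$ be the power of two with $2\log N\le L<4\log N$.

\smallskip\noindent\textbf{Dyadic intervals}
A \emph{dyadic interval of scale $j$} is a set $[i2^j,(i+1)2^j)\subseteq[0,2^L)$ with integers $i,j\ge0$. Any two dyadic intervals are nested or disjoint.

\smallskip\noindent\textbf{Known results}
A family of subsets of $[N]$ is \emph{$(N,k)$-selective} if every nonempty $X\subseteq[N]$ with $|X|\le k$ meets some member in exactly one element.

\begin{fact}[\cite{KG,CMS}]\label{f:selective}
For every $k\ge1$ there is an $(N,k)$-selective family of size $O(k\log N)$.
\end{fact}

\begin{fact}[\cite{McD}]\label{f:mcd}
Let $f$ be a function of $m$ independent random variables, such that changing one variable changes $f$ by at most $2$. Then $\Pr[f\le \mathbb{E}f-\delta]\le\exp(-\delta^2/(2m))$ for every $\delta>0$.
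\end{fact}

\noindent\textbf{Classes of indices}
The \emph{class} $\ell_j\in\{1,2,4,\ldots\}$ of an integer $j\ge1$ is the largest power of two that divides $j$.

\begin{fact}\label{f:index}
\textup{(a)} For every real $p\ge1$ and every class $\ell$, there is $j\ge1$ with $\ell_j=\ell$ and $p2^{2\ell}<2^j\le p2^{4\ell}$.

\textup{(b)} For every real $P>0$, the sum of $2^{j-5\ell_j}$ over all $j\ge1$ with $2^{j-4\ell_j}\le P$ is at most $2P$.
\end{fact}
\begin{proof}
The indices of class $\ell$ are the odd multiples of $\ell$, which are $2\ell$ apart. This gives (a). In (b), class $\ell$ contributes at most $2^{-\ell}\cdot2P$.
\end{proof}

\section{Combinatorial Tools for Radio Communication}\label{s:tools}

\subsection{Dyadic selectors}

Consider \emph{steps} $0,\ldots,2^L-1$, each consisting of the same number of rounds. A \emph{request} is a pair $(x,V)$, where $x\in[N]$ and $V$ is a dyadic interval of steps, called its \emph{window}. The scale of a request is the scale of its window. A \emph{schedule} specifies, for each request, the rounds of its window in which it transmits. A round is a \emph{success} for a set $A$ of requests if exactly one request of $A$ transmits in it.

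A \emph{dyadic selector} is a schedule with the two properties in the next lemma. The set $U$ in the second property marks steps in which we allow arbitrary congestion.

\begin{lemma}\label{l:selector}
There are an absolute integer constant $c_0\ge2$ and a schedule with $O(L)$ rounds per step such that:
\begin{enumerate}
\item Each step has, for each scale $j$, a \emph{roll call} round. In it, exactly those requests transmit that have scale $j$ and whose windows contain the step.
\item Let $H$ be an interval of steps, and let $A$ be a set of requests with no success in $H$. Let $U$ be a set of steps, and let $k$ be the number of requests of $A$ whose windows meet $H\setminus U$. Then the windows of $A$ that are contained in $H$ cover at most $c_0(|U|+k)$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Besides the roll calls, each step has private rounds and shared rounds.

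For each scale, a step has $c$ \emph{private} rounds, where $c$ is a constant. In the $c|V|$ private rounds of $V$ that belong to the scale of $V$, the requests with window $V$ execute an $(N,\lfloor|V|/L\rfloor)$-selective family, provided $|V|\ge L$. By Fact~\ref{f:selective}, the family fits if $c$ is large enough.

For each integer $e$ with $0\le e<\log L$, a step has $R_e=c'L2^{-\lfloor e/2\rfloor}$ \emph{shared rounds of type $e$}, where $c'$ is a large even constant. The number of rounds per step is therefore $O(L)$. Put $d_e=2e+2$. We make the following independent random choices.
\begin{itemize}
\item In each round of type $e$, each integer $j\ge0$ is \emph{open} with probability $1/d_e$, and \emph{closed} otherwise.
\item For each request $(x,V)$ with $|V|\ge2^e$, the rounds of type $e$ in $V$ are split into $R_e2^{e-1}$ consecutive segments of $2^{1-e}|V|$ rounds. The request \emph{picks} one uniformly random round in each segment.
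\end{itemize}
A request transmits in a shared round if it picked that round and its scale is open in it.

The \emph{load} of a set of requests at step $t$ is the sum of $1/|V|$ over its requests $(x,V)$ with $t\in V$. For $t\in H$, let $\pi(t)$ be the scale of the largest dyadic interval that contains $t$ and is contained in $H$. Call $(e,z,H,A',B)$ a \emph{configuration} if $z$ is a positive integer and:
\begin{itemize}
\item $A'$ is a nonempty set of at most $2^{-e}z$ requests, whose windows lie in the interval $H$ and cover at most $z$ steps;
\item $B$ is a set of at least $z/d_e^2$ steps, at each of which the load of $A'$ lies in $(2^{-e-1},2^{-e}]$.
\end{itemize}
A round of type $e$ in a step $t\in B$ is \emph{good} if exactly one request of $A'$ picked it, the scale of that request is open, and $\pi(t)+1,\ldots,\pi(t)+d_e$ are all closed. The following is proved in the Appendix.

\begin{proposition}\label{p:good}
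If $c'$ is large enough, then with positive probability every configuration has at least $R_ez/(64d_e^3)$ good rounds.
\end{proposition}

\emph{Verification.} Fix choices as in the proposition, and let $H,A,U,k$ be as in property~2. Call a request of $A$ \emph{inner} if its window lies in $H$. Let $\Omega$ be the union of the inner windows, let $z=|\Omega|$, and let $\Lambda(t)$ be the load of the inner requests. We may assume that $z>2(|U|+k)$.

There is no success in the private rounds, so each inner window $V$ belongs to more than $|V|/L$ requests of $A$. Hence $\Lambda>1/L$ on $\Omega$. Also $\sum_{t\in\Omega\setminus U}\Lambda(t)\le k$. So at least $z/2$ steps of $\Omega\setminus U$ have $1/L<\Lambda\le1$. Since $\sum_e d_e^{-2}<1/2$, there is $e<\log L$ for which
\[
B=\{t\in\Omega\setminus U:\ 2^{-e-1}<\Lambda(t)\le2^{-e}\}
\]
has at least $z/d_e^2$ elements. Write $d=d_e$.

Let $A'$ consist of the inner requests whose windows meet $B$. On $B$, the load of $A'$ equals $\Lambda$. At any step, the windows of $A'$ that contain it are nested, and the smallest of them meets $B$. Thus the load of $A'$ is at most $2^{-e}$ everywhere. Summing it over $\Omega$ gives $|A'|\le2^{-e}z$. So $(e,z,H,A',B)$ is a configuration.

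Consider a good round in a step $t\in B$. It is not a success, so some request $(x,V)\in A\setminus A'$ transmits in it. This request is not inner, so its scale exceeds $\pi(t)$. Its scale is open, so it exceeds $\pi(t)+d$. The dyadic interval of scale $\pi(t)+1$ around $t$ is not contained in $H$. Therefore $t$ is among the first $2^{-d}|V|$ or the last $2^{-d}|V|$ steps of $H$. In these two intervals the request picks at most
\[
2\,(R_e2^{e-d-1}+2)\le5R_e2^{-e/2}
\]
rounds of type $e$, where we used $R_e\ge2^{e/2}$. At most $k$ requests meet $B$. Counting good rounds gives $R_ez/(64d^3)\le5kR_e2^{-e/2}$, that is, $z\le320\,d_e^3\,2^{-e/2}k$. The coefficient of $k$ is bounded by an absolute constant.
\end{proof}

\subsection{Basic communication}

The algorithm runs in \emph{blocks} $0,\ldots,2^L-1$. It interleaves several copies of a fixed dyadic selector, called \emph{lanes}. Block $t$ consists of:
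\begin{itemize}
\item $2L+1$ \emph{announcement} rounds;
\item step $t$ of the \emph{basic lane};
\item step $\lfloor t/2^b\rfloor$ of \emph{express lane $b$}, where $b\ge1$ is the unique integer with $t\equiv2^{b-1}\pmod{2^b}$. This part is idle for $t=0$.
\end{itemize}
A block has $O(\log N)$ rounds. We identify step $i$ of lane $b$ with the interval of blocks $[i2^b,(i+1)2^b)$, inside which it is executed. A dyadic interval of blocks of scale at least $b$ is then a window of lane $b$. A node $x$ \emph{requests} $V$ in a lane by transmitting in the rounds that the selector assigns to $(x,V)$.

The \emph{start} $a(x)$ of a node $x$ is the block following the one in which it is informed. The source has start $0$. Let $s_j(x)$ be the least multiple of $2^j$ that is at least $a(x)$, and put
\[
V_j(x)=[\,s_j(x)+2^j,\ s_j(x)+2^{j+1})\ \subseteq\ [\,a(x)+2^j,\ a(x)+3\cdot2^j).
\]
Node $x$ only ever requests windows of this form, and ignores those beyond the last block. If $a(y)\le a(x)$ and $i<j$, then $s_i(y)\le s_j(x)$, and so
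\begin{equation}\label{e:order}
V_i(y)\text{ ends before }V_j(x)\text{ begins.}
\end{equation}
In particular, the windows of one node are disjoint. A success for the requests of the in-neighbors of an uninformed node therefore informs it.

In the basic lane, every informed node $x$ requests $V_j(x)$ for all $j\ge0$.

\begin{lemma}\label{l:quiet}
Suppose that a node $u$ stays uninformed throughout the blocks $[t,t+q)\subseteq[0,2^L)$. Suppose also that some in-neighbor of $u$ starts at $t$, none starts in $(t,t+q)$, and $k$ of them have started by $t$. Then $q<6c_0k$.
\end{lemma}
\begin{proof}
Assume $q\ge3$, and take the largest $j$ with $3\cdot2^j\le q$. Let $x$ be an in-neighbor with $a(x)=t$, and let $H=V_j(x)\subseteq[t,t+q)$. By \eqref{e:order}, any window of an in-neighbor that meets $H$ has scale at least $j$, so it contains $H$. Thus at most $k$ requests in the basic lane meet $H$. Lemma~\ref{l:selector} with $U=\emptyset$ gives $2^j\le c_0k$, and $q<6\cdot2^j$.
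\end{proof}

\section{Flags and their applications}\label{s:flags}

We use the constants
\[
\Gamma=8c_0,\qquad M=(2\Gamma)^{20},\qquad K=6000\,\Gamma .
\]
Let $u$ be an informed node other than the source, and let $r(u)=a(u)-1$ be the block in which it was informed. Its \emph{senders} are its in-neighbors $x$ with $a(x)\le r(u)$, and $X_u$ denotes the set of senders. Let $t_1<\cdots<t_m$ be the distinct starts of the senders, and put $t_{m+1}=a(u)$. The intervals $Q_i=[t_i,t_{i+1})$ for $1\le i\le m$ are the \emph{quiet periods} of $u$.

The \emph{ancestors} of $u$ are $u$ itself and the ancestors of its senders. The source is its own only ancestor.

\subsection{Flags}

Each informed node $w$ other than the source has an \emph{estimate} $p(w)\ge1$, defined in \eqref{e:estimate} below. For $1\le j\le L$, \emph{flag $j$} has
\[
\text{threshold }2^{j-4\ell_j},\qquad\text{duration }Z_j=2^{j+6\ell_j},\qquad\text{weight }\omega_j=2^{-20\ell_j}.
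\]
Node $w$ \emph{raises} flag $j$ if $p(w)\ge2^{j-4\ell_j}$. The raised flag \emph{expires} at the least odd multiple $h$ of $Z_j$ that exceeds $a(w)+Z_j$, and it is \emph{alive} in the blocks $[a(w),h)$. Note that $Z_j<h-a(w)\le3Z_j$. The source raises no flags.

A node $x$ \emph{holds} flag $j$ if some ancestor of $x$ raised a flag $j$ that is alive in block $a(x)$. The latest expiry among such flags is one of at most two odd multiples of $Z_j$ in $(a(x),a(x)+3Z_j]$.

Node $x$ uses the announcement rounds only in block $a(x)$. It transmits in the first of them. Each flag has two further announcement rounds, one for each possible expiry. For each flag that it holds, $x$ transmits in the round that corresponds to the latest expiry. From the audible rounds, a node $u$ learns $t_1,\ldots,t_m$ and the latest expiry of every flag held by a sender. Together with $p(u)$, this determines the flags held by $u$ and their latest expiries.

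\subsection{Express lanes}

Let $S_j(x)$ be the total weight of the flags with index at least $j$ that $x$ holds. Node $x$ \emph{assigns} $j$ to lane $b$ if the real interval $(S_{j+1}(x),S_j(x)]$ contains a multiple of $M^{-b}$ that is at most $1$. If in addition $j\ge b$, then $x$ requests $V_j(x)$ in lane $b$.

\subsection{Estimates and the algorithm}

For a node $u$, let $\Omega_b$ be the union of the windows that its senders request in lane $b$ and that are contained in $[0,r(u))$. We regard $\Omega_b$ as a set of blocks. Node $u$ learns $\Omega_b$ from the roll calls. It sets
\begin{equation}\label{e:estimate}
g(u)=\max\Big\{m,\ \max_{i\le m}|Q_i|,\ \max_{b\ge1}\Gamma^{-b}|\Omega_b|\Big\},\qquad p(u)=K\,g(u).
\end{equation}
This completes the description of Algorithm~\ref{alg}.

\begin{algorithm}[h]
\caption{Broadcast at a node $u$ (the source begins at line 3, with $a=0$ and no flags)}
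\label{alg}
\begin{algorithmic}[1]
\State Listen and record the audible rounds, until the end of the block in which a packet arrives.
\State Compute $p(u)$ by \eqref{e:estimate}, and compute the flags held by $u$.
\State In block $a(u)$, announce the start and the flags held.
\State In the basic lane, request $V_j(u)$ for every $j\ge0$.
\State In each express lane $b$, request $V_j(u)$ for every $j\ge b$ assigned to lane $b$.
\end{algorithmic}
\end{algorithm}

Fix $u$, and write $r=r(u)$ and $g=g(u)$. An integer $j\ge1$ is \emph{early} for a sender $x$ if $a(x)+3\cdot2^j\le r$, and \emph{late} otherwise. Early indices are at most $L$, and they are smaller than late ones. Let $\rho_b(x)$ be the largest $2^j$ such that $j$ is early for $x$ and $x$ assigns $j$ to lane $b$. Put $\rho_b(x)=0$ if there is no such $j$. Define
\[
U_b=\bigcup_{x\in X_u}[\,a(x),\ a(x)+3\rho_b(x)).
\]
We claim that
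\begin{equation}\label{e:dilate}
|U_b|\le4|\Omega_b|+3\cdot2^bm .
\end{equation}
Senders with $\rho_b(x)<2^b$ contribute at most $3\cdot2^b$ blocks per distinct start. If $\rho_b(x)=2^j\ge2^b$, then $V_j(x)\subseteq\Omega_b$. The interval of $x$ lies in $V_j(x)$ extended by twice its length to the left and by its length to the right. Extensions of nested windows are nested, so all these extensions cover at most $4|\Omega_b|$ blocks. This proves \eqref{e:dilate}.

The next lemma says that the senders can pay for the estimate.

\begin{lemma}\label{l:sound}
$g(u)\le(M+4)|X_u|$.
\end{lemma}
\begin{proof}
Let $k=|X_u|$. Clearly $m\le k$. Lemma~\ref{l:quiet}, applied to $Q_i$ without its last block, gives $|Q_i|\le6c_0k\le Mk$.

It remains to bound $|\Omega_b|$. Put $U_0=\Omega_0=\emptyset$ and $\rho_0=0$. We apply Lemma~\ref{l:selector} to the requests of the senders in lane $b$. Let $H$ be the set of steps contained in $[0,r)$, and let $U$ be the set of steps contained in $U_{b-1}$. We count the requests of one sender $x$ that meet $H\setminus U$.
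\begin{itemize}
\item A late index $j$ for which $V_j(x)$ meets $[0,r)$ satisfies $2^j<r-a(x)<3\cdot2^j$. There are at most two such indices.
\item If $j$ is early and $2^j\le\rho_{b-1}(x)$, then $V_j(x)\subseteq U_{b-1}$, so the request does not count.
\item The remaining early indices are consecutive. For $b\ge2$, none of them is assigned to lane $b-1$. So the part of $(0,1]$ through which $S_j(x)$ passes over these indices contains no multiple of $M^{1-b}$. It therefore contains fewer than $M$ multiples of $M^{-b}$. For $b=1$, all of $(0,1]$ contains only $M$ such multiples. In both cases, at most $M$ of these indices are assigned to lane $b$.
\end{itemize}
Thus at most $(M+2)k$ requests meet $H\setminus U$. Converting steps to blocks and using \eqref{e:dilate}, we get
\[
|\Omega_b|\le c_0\big(|U_{b-1}|+2^b(M+2)k\big)\le4c_0|\Omega_{b-1}|+c_02^b(M+4)k .
\]
Since $\Gamma=8c_0$, induction on $b$ gives $|\Omega_b|\le\Gamma^b(M+4)k$.
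\end{proof}

The estimate in turn pays for the quiet periods that are followed by express requests. For each $i<m$, fix a sender $x_i$ with $a(x_i)=t_{i+1}$, and define
\[
\psi_i=\sum_{b\ge1}(2\Gamma)^{-b}\min\{|Q_i|,\rho_b(x_i)\}.
\]

\begin{lemma}\label{l:cover}
$\sum_{i<m}\psi_i\le14\,g(u)$.
\end{lemma}
\begin{proof}
Fix $b$. If $\rho_b(x_i)>0$, then $t_{i+1}$ lies in a maximal interval $Y$ of $U_b$, and $|Y|\ge\rho_b(x_i)$. Among the periods $Q_i$ associated in this way with one interval $Y$, all but the first are contained in $Y$. Hence
\[
\sum_{i<m}\min\{|Q_i|,\rho_b(x_i)\}\le2|U_b|\le14\,\Gamma^bg,
\]
by \eqref{e:estimate} and \eqref{e:dilate}. Multiply by $(2\Gamma)^{-b}$ and sum over $b$.
\end{proof}

\section{Global broadcast}\label{s:broadcast}

Fix an execution of Algorithm~\ref{alg}. For an interval $I=[t,t')$, let $\nu(I)$ be the number of nodes whose start lies \emph{strictly} between $t$ and $t'$. For an informed node $v$ and a block $t$ with $0\le t\le a(v)$, we define three quantities.
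\begin{itemize}
\item $P(v,t)$ is the largest estimate of an ancestor $w$ of $v$ with $a(w)>t$, or $0$ if there is none.
\item $\sigma_{v,t}(\tau)$ is the sum of $\omega_j$ over those $j$ for which some ancestor $w$ of $v$ with $a(w)\le t$ raised a flag $j$ that is alive in block $\tau$.
\item $E_{v,t}(Y)=\sum_{\tau\in Y}\min\{1,\,2\sigma_{v,t}(\tau)\}$ for a set $Y$ of blocks.
\end{itemize}
One may think of $E_{v,t}(Y)$ as the part of $Y$ that was paid for by time $t$. Put $C=200K(M+4)$. The main step of the analysis is the following lemma.

\begin{lemma}\label{l:main}
For every informed node $v$ and every $t$ with $0\le t\le a(v)$, the interval $I=[t,a(v))$ satisfies
\[
|I|\le C\,\nu(I)+100\,P(v,t)+E_{v,t}(I).
\]
\end{lemma}

We prove it by induction, applying it to the quiet periods of a suitable ancestor. We first bound the last two terms for a single quiet period.

\subsection{One quiet period}\label{s:one}

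Fix $v$, $t$, and an ancestor $u$ of $v$ with $a(u)>t$. Write $P=P(v,t)$, and use the notation of Section~\ref{s:flags} for $u$. Call $Q_i$ \emph{regular} if $t_{i+1}+48g\le r$; this implies $i<m$. Every quiet period has length at most $g$, so the periods that are not regular have total length at most $50g$. If $Q_i$ is regular, then every index $j$ with $2^j\le16g$ is early for $x_i$.

For regular $Q_i$, let $\lambda_i$ be the sum of $2^{-5\ell_j}$ over all integers $j\ge1$ that are late for $x_i$ and satisfy $2^{j-4\ell_j}\le P$. For a fixed $j$, the regular periods for which $j$ is late lie within the $3\cdot2^j+g$ blocks before $r$, and they exist only if $2^j>16g$. Their total length is thus at most $4\cdot2^j$. Fact~\ref{f:index}(b) gives
\begin{equation}\label{e:late}
\sum_{Q_i\text{ regular}}|Q_i|\,\lambda_i\le8P .
\end{equation}

\begin{lemma}\label{l:period}
Let $Q_i$ be regular, with $t_{i+1}>t$. Put $x=x_i$, $q=|Q_i|$, $t'=\max\{t,t_i\}$ and $Q'=[t',a(x))$. Then at least one of the following holds:
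\begin{enumerate}
\item[\textup{(i)}] $|Q'|\le E_{v,t}(Q')+2q\lambda_i$;
\item[\textup{(ii)}] $\min\{q,P(x,t')\}\le4\Gamma\psi_i$ \ and \ $E_{x,t'}(Q')\le E_{v,t}(Q')+12\Gamma\psi_i+4q\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi=\psi_i$ and $\lambda=\lambda_i$. The words early and late refer to $x$. Every ancestor of $x$ is an ancestor of $v$. Call an ancestor $w$ of $x$ \emph{recent} if $a(w)>t$. A recent ancestor has $1\le p(w)\le P$. Hence the late indices of flags raised by recent ancestors have total weight at most $\lambda$.

Suppose first that the late flags held by $x$ have total weight above $1/2$. A flag that was raised by time $t$ and is alive at $a(x)$ is alive throughout $Q'$. So $\sigma_{v,t}(\tau)+\lambda>1/2$ for every $\tau\in Q'$, and (i) follows.

From now on, the late flags held by $x$ have total weight $s\le1/2$. We prove (ii), beginning with three observations.

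\medskip\noindent\textbf{(A)} \emph{Let $0<\phi\le1/2$. Suppose that $x$ holds early flags of total weight at least $\phi$, all with $2^j\ge y$. Then $\phi^{1/20}\min\{q,y\}\le2\Gamma\psi$.}

Take the least $b\ge1$ with $M^{-b}\le\phi$. The interval $(s,s+\phi]\subseteq(0,1]$ contains a multiple of $M^{-b}$. As $j$ decreases, $S_j(x)$ reaches this multiple at an early index with $2^j\ge y$. Hence $\rho_b(x)\ge y$. By the choice of $b$, we have $\phi^{1/20}\le(2\Gamma)^{1-b}$, and (A) follows from the definition of $\psi$.

\medskip\noindent\textbf{(B)} \emph{Let $w$ be recent, let $1\le p\le p(w)$, and let $\ell$ be a class with $a(x)-a(w)\le p2^{8\ell}$. Let $j$ be given by Fact~\ref{f:index}\textup{(a)} for $p$ and $\ell$. If $j$ is early, then $2^{-\ell}\min\{q,p2^{2\ell}\}\le2\Gamma\psi$. If $j$ is late, then $2^{-5\ell}\le\lambda$.}

We have $2^{j-4\ell}\le p(w)\le P$, which settles the late case. If $j$ is early, then $j\le L$, so $w$ raised flag $j$. Since $Z_j>p2^{8\ell}$, node $x$ holds it. Now apply (A) with $\phi=\omega_j$.

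\medskip\noindent\textbf{(C)} \emph{If $w$ is recent and $a(x)-a(w)\le4q$, then $\min\{q,p(w)\}\le4\Gamma\psi$.}

Put $p=\min\{q,p(w)\}$, and take the least class $\ell$ with $4q\le p2^{8\ell}$. Either $\ell=1$ or $p2^{4\ell}<4q$. In both cases $p2^{2\ell}\le4q$ and $p2^{4\ell}\le16q\le16g$. So the index in (B) is early, and (B) gives $2^{\ell}p/4\le2\Gamma\psi$. This proves (C).

\medskip
The first inequality of (ii) is (C) for the ancestor that attains $P(x,t')$.

For the second, let $J$ be the set of those $j$ for which some recent $w$ with $a(w)\le t'$ raised a flag $j$ that is alive at $t'$. For each $j\in J$, choose such a node $w_j$ whose flag has the latest expiry $h_j$. For $\tau\in Q'$ we have
\[
\sigma_{x,t'}(\tau)\le\sigma_{v,t}(\tau)+\sum_{j\in J:\ \tau<h_j}\omega_j .
\]
The function $\min\{1,2\sigma\}$ is subadditive in $\sigma\ge0$. We may therefore split $J$ into parts and bound their contributions to $E_{x,t'}(Q')$ separately.

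Let $J_1$ consist of those $j\in J$ with $2^j\ge q$ and $h_j>a(x)$. Node $x$ holds all these flags. The late ones contribute at most $2q\lambda$. Let $\phi$ be the smaller of $1/2$ and the total weight of the early ones. They contribute at most $2\phi q$, which is at most $4\Gamma\psi$ by (A) with $y=q$.

Let $J_2=J\setminus J_1$, and assume that it is nonempty. Put
\[
y_j=\min\{q,2^j\},\qquad \delta=\max_{j\in J_2}2^{-10\ell_j}y_j .
\]
Each class has at most one $j\in J_2$ with $2^j\ge q$. Indeed, if $j<j'$ were two such indices, then $h_j$ and $h_{j'}$ would both lie in $(t',a(x)]$. But one is an odd multiple and the other an even multiple of $Z_j>q$, which is impossible. The other values $y_j$ in the class are distinct powers of two. So the sum of $y_j$ over the indices of class $\ell$ in $J_2$ is at most $3\cdot2^{10\ell}\delta$.

The flag raised by $w_j$ is alive in at most $\min\{q,3Z_j\}\le3\cdot2^{6\ell_j}y_j$ blocks of $Q'$. Thus $J_2$ contributes at most
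\[
\sum_{\ell}2\cdot2^{-20\ell}\cdot3\cdot2^{6\ell}\cdot3\cdot2^{10\ell}\delta=18\,\delta\sum_\ell2^{-4\ell}\le2\delta .
\]
To bound $\delta$, let $j$ attain the maximum, and put $\ell=\ell_j$ and $w=w_j$. Then $p(w)\ge2^{j-4\ell}$ and $a(x)-a(w)\le3Z_j+q$.
\begin{itemize}
\item If $Z_j\le q$, then (C) gives $\delta\le\min\{q,p(w)\}\le4\Gamma\psi$.
\item If $Z_j>q$, then $a(x)-a(w)\le4Z_j\le p(w)2^{16\ell}$. Apply (B) with $p=p(w)$ and class $2\ell$. In the early case, $\delta\le2^{-2\ell}\min\{q,p2^{4\ell}\}\le2\Gamma\psi$. In the late case, $\delta\le2^{-10\ell}q\le q\lambda$.
\end{itemize}
So $J_2$ contributes at most $8\Gamma\psi+2q\lambda$. Adding the contribution of $J_1$ proves (ii).
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Lemma~\ref{l:main}]
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $P=P(v,t)$. Among the ancestors $w$ of $v$ with $a(w)>t$ and $p(w)\ge P/2$, let $u$ be one with the latest start. We use the notation of Section~\ref{s:one} for $u$, and split $I$ into
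\[
I_{\rm left}=[t,t_1),\qquad W=[t_1,a(u))\cap I,\qquad I_{\rm right}=[a(u),a(v)).
\]
Here $I_{\rm left}$ is empty if $t_1\le t$. The last quiet period of $u$ meets $I$, and we never apply the induction hypothesis to it. So every interval to which we do apply it is shorter than $I$.

\emph{The middle part.} Let $Q_i$ be a regular period for which $Q'=Q_i\cap I=[t',a(x_i))$ is nonempty. The induction hypothesis for $x_i$ and $t'$, together with $|Q'|\le|Q_i|$, gives
\[
|Q'|\le C\nu(Q')+100\min\{|Q_i|,P(x_i,t')\}+E_{x_i,t'}(Q').
\]
In either case of Lemma~\ref{l:period}, it follows that
\[
|Q'|\le C\nu(Q')+E_{v,t}(Q')+412\,\Gamma\psi_i+4|Q_i|\lambda_i .
\]
We sum over the regular periods using Lemma~\ref{l:cover} and \eqref{e:late}, and add $50g$ for the other periods. Since $(412\cdot14\,\Gamma+50)g\le Kg=p(u)\le P$, we obtain
\begin{equation}\label{e:mid}
|W|\le C\sum_i\nu(Q_i\cap I)+E_{v,t}(W)+33P .
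\end{equation}

\emph{The right part.} By the choice of $u$, we have $P(v,a(u))\le P/2$. Consider a flag $j$ raised by an ancestor of $v$ that starts in $(t,a(u)]$. Its threshold is at most $P$, and it expires by $a(u)+3Z_j$. By Fact~\ref{f:index}(b),
\[
E_{v,a(u)}(I_{\rm right})-E_{v,t}(I_{\rm right})\le\sum_{j:\ 2^{j-4\ell_j}\le P}2\omega_j\cdot3Z_j\le12P .
\]
The induction hypothesis for $v$ and $a(u)$ now gives
\begin{equation}\label{e:right}
|I_{\rm right}|\le C\nu(I_{\rm right})+E_{v,t}(I_{\rm right})+62P .
\end{equation}
If $t_1\le t$, then adding \eqref{e:mid} and \eqref{e:right} proves the lemma, because no node is counted twice.

\emph{The left part.} Suppose that $t_1>t$. Apply the induction hypothesis to $t$ and a sender of $u$ that starts at $t_1$. Its ancestors are ancestors of $v$, so
\begin{equation}\label{e:left}
|I_{\rm left}|\le C\nu(I_{\rm left})+E_{v,t}(I_{\rm left})+100P .
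\end{equation}
All senders of $u$ are now counted in $\nu(I)$. They start at endpoints of the pieces, so none of them is counted in \eqref{e:mid}, \eqref{e:right} or \eqref{e:left}. Adding these three inequalities gives
\[
|I|\le C\big(\nu(I)-|X_u|\big)+E_{v,t}(I)+195P .
\]
Finally, Lemma~\ref{l:sound} gives $95P\le190\,p(u)\le190K(M+4)|X_u|\le C|X_u|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{l:main} with $t=0$ to any informed node $v$. Only the source starts at $0$, and it raises no flags, so $E_{v,0}$ vanishes. By Lemma~\ref{l:sound}, $100P(v,0)\le Cn$. Hence every node that is ever informed starts by block $2Cn$.

Suppose that some node is never informed. Since all nodes are reachable from the source, there is such a node $u$ with an informed in-neighbor. Let $t\le2Cn$ be the last start among the in-neighbors of $u$. As $N$ is large, $t+6c_0n\le N^2\le2^L$. Lemma~\ref{l:quiet} with $q=6c_0n$ gives a contradiction.

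So all nodes are informed within $2Cn$ blocks, which is $O(n\log N)$ rounds.
\end{proof}

\section{Lower Bound}\label{s:lower}

The matching lower bound is essentially that of \cite{BD,CGGPR}. We include the short argument to show that collision detection does not affect it.

\begin{theorem}\label{t:lower}
For $4\le n\le N$, every deterministic algorithm for global broadcast in directed radio networks with collision detection needs $\Omega(n\log N)$ rounds on some $n$-node network. This holds even if nodes know $n$ and may transmit spontaneously.
\end{theorem}
\begin{proof}
Let $h=\lfloor n/4\rfloor$ and $k=\lfloor\log N\rfloor-1$. Layer $0$ is the source, each of the layers $1,\ldots,h$ has two nodes, and layer $h+1$ holds the remaining nodes. Every node has an edge to every node of the next layer, and there are no other edges.

Suppose that the identifiers in layers $0,\ldots,i-1$ have been fixed. Let $T_i$ be the first round in which exactly one informed node of layer $i-1$ transmits. If there is no such round, the algorithm fails. No node of layer $i$ is informed before round $T_i$, and the behavior of such a node depends only on its identifier.

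For $i\le h$, more than $N/2\ge2^k$ identifiers are unused. For each of them, record the rounds of $(T_i,T_i+k]$ in which a node of layer $i$ with that identifier would transmit while informed. Two identifiers have the same record. Assigning them to layer $i$ gives $T_{i+1}>T_i+k$. The last layer is therefore not informed before round $hk$.
\end{proof}

\section{Conclusions}

Deterministic broadcast in directed radio networks with collision detection takes $\Theta(n\log N)$ rounds in the worst case. The algorithm reaches this bound by letting each node choose its transmissions according to the contention observed upstream.

Collision detection serves only to read announcements and roll calls from senders whose packets do not get through. Whether $O(n\log N)$ rounds suffice without it remains open. It is also open whether $O(n\log D)$ rounds suffice when $N=O(n)$, and whether dyadic selectors can be constructed explicitly.

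\section{Appendix}

\subsection{Proof for Section~\ref{s:tools}}

\begin{proof}[Proof of Proposition~\ref{p:good}]
Fix a configuration $(e,z,H,A',B)$, and write $d=d_e$. Consider a round of type $e$ in a step $t\in B$. The load at $t$ is at most $2^{-e}$, so every request of $A'$ whose window contains $t$ has $|V|\ge2^e$. These requests pick the round independently, with probabilities $2^{e-1}/|V|$ whose sum $s$ lies in $(1/4,1/2]$. Exactly one of them picks it with probability at least $s(1-s)\ge3/16$.

The scale of that request is at most $\pi(t)$. The probability that it is open while $\pi(t)+1,\ldots,\pi(t)+d$ are closed is $\frac1d(1-\frac1d)^d\ge\frac1{4d}$. Since $|B|\ge z/d^2$, the expected number of good rounds is at least $3R_ez/(64d^3)$.

The number of good rounds is a function of two kinds of independent variables. There are at most $|A'|R_e2^{e-1}\le R_ez/2$ picks. There is also one set of open scales for each of the at most $R_ez$ rounds of type $e$ in $B$. Changing one variable changes the number of good rounds by at most $2$. By Fact~\ref{f:mcd} with $\delta=R_ez/(32d^3)$, the configuration has fewer than $R_ez/(64d^3)$ good rounds with probability at most
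\[
\exp\Big(-\frac{R_ez}{3072\,d^6}\Big).
\]
Put $y=L2^{-e}z$. We have $R_ez\ge c'2^{e/2}y$, and $d_e^62^{-e/2}$ is bounded. So this probability is at most $2^{-7y}$ once $c'$ is a large enough absolute constant.

Since $A'$ is nonempty, $z\ge2^e$, and so $y\ge L$. Since $2^e\le L$, also $y\ge z$. There are at most $2^{2L}$ intervals and at most $N2^{L+1}\le2^{2L}$ requests. For given $e$ and $z$, there are thus at most $2^{2y}$ choices of $H$ and at most $2^{2y}$ choices of $A'$. The set $B$ lies in the union of the windows of $A'$, so there are at most $2^z\le2^y$ choices of $B$. The probability that some configuration fails is therefore at most
\[
\sum_{e<\log L}\ \sum_{z\ge2^e}2^{-2y}\le\log L\cdot\sum_{z\ge1}2^{-L-z}<1 .\qedhere
\]
\end{proof}

\end{document}
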